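\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{mathrsfs}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\def\proof{\noindent{\bf Proof. }}
\def\fin{\hfill$\square$\medskip}
\def\Z{{\mathscr{Z}}}
\def\cL{{\mathcal{L}}}
\def\sA{{\mathsf{A}}}
\def\sB{{\mathsf{B}}}
\def\sK{{\mathsf{K}}}
\def\rz{{\mathbb{R}}}
\def\nz{{\mathbb{N}}}
\def\la{{\langle}}
\def\ra{{\rangle}}
\def\Tr{{\rm Tr}}
\def\Vs{V^{\rm s}}
\def\Vb{V^{\rm b}}
\def\eps{\varepsilon}

\begin{document}
\title{On the persistence of rates of convergence in the mean field limit of correlated quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the many-body Schr\"odinger evolution of an arbitrary $n$-boson state with an arbitrary mixture of Hartree evolutions. The error on the $p$-particle reduced density matrix at time $t$ is controlled by $p/n$ and by the initial errors on the reduced density matrices of order about $e^{c|t|}p$. No factorization, regularity or energy bound is assumed, and the pair potential may be as singular as scaling allows, for instance in $L^{d/2}+L^\infty$ when $d\geq3$. We deduce that an initial bound $\omega(p)/\alpha(n)$ guarantees the rate $1/\alpha(n)$ at all times if and only if $\omega$ is subexponential. A theorem stated by Ammari, Falconi and Pawilowski for bounded potentials allows $\omega(p)=C^p$. We give an explicit counterexample to that statement, and we show that the correct rate in this case is a power of $1/\alpha(n)$ whose exponent can decay exponentially in time.
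\end{abstract}

\tableofcontents

\section{Introduction}

A system of $n$ weakly coupled bosons is described, to leading order in $n$, by the Hartree equation \cite{Hep,Spo}. For asymptotically factorized states much is known about the error. Following \cite{RoSc}, the rate $1/n$ was proved for bounded potentials in \cite{ES} and, with $H^1$ data in three dimensions, for the Coulomb potential in \cite{CLS} and for potentials in $L^2+L^\infty$ in \cite{CLL}. Rougher data or potentials are treated, with slower rates, in \cite{FKS,Hott,KP,Ros}. For bounded interactions, the error on the $p$-particle reduced density matrix was shown to be $O(p^2/n)$ in \cite{PPS}.

For correlated states the limit is a mixture of Hartree solutions, described by a Wigner measure. This was established by Ammari and Nier \cite{AN1,AN2,AN3}, without a rate. A rate for a particular fragmented condensate is given in \cite{LM}. As far as we know, the only general quantitative statement is that of Ammari, Falconi and Pawilowski \cite{AFP}, which concerns bounded interactions (see also \cite{DFO}). The present article addresses three questions that arise from their work:
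\begin{itemize}
\item Which information on the initial state controls the error at time $t$?
\item Under which condition, exactly, does an initial rate of convergence persist?
\item How singular can the interaction be if nothing is assumed about the energy?
\end{itemize}

\bigskip\noindent
Let $\Z$ be a separable Hilbert space and $h$ a self-adjoint operator on $\Z$. An operator on $\Z^{\otimes n}$ is called \emph{exchangeable} if it commutes with the permutations of the factors. Consider the Hamiltonian
\begin{equation}\label{ham}
\mathbf H_n=\sum_{i=1}^n h_i+\frac1n\sum_{1\leq i<j\leq n}V_{ij}
\end{equation}
in one of the two following settings, of which the first is the framework of \cite{AFP}.
\begin{itemize}
\item[(B)] $V$ is a bounded, self-adjoint and exchangeable operator on $\Z^{\otimes 2}$.
\item[(S)] $\Z=L^2(\rz^d)$, $h=-\Delta$ and $V_{ij}=V(x_i-x_j)$. Here $V=\Vs+\Vb$, both parts are real and even, $\Vb\in L^\infty$, and the following quantity $\|\Vs\|_*$ is finite:
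\[
\begin{array}{lll}
d=1: & r=1, & \|\Vs\|_*\text{ is the total variation of the measure }\Vs,\\
d=2: & 1<r<\infty, & \|\Vs\|_*=\|\Vs\|_{L^r},\\
d\geq3: & r=d/2, & \|\Vs\|_*=\sup_{\lambda>0}\lambda\,|\{|\Vs|>\lambda\}|^{2/d}.
\end{array}
\]
\end{itemize}
Let $\kappa>0$ be a small constant, chosen in the proofs, which is absolute in (B) and depends only on $d$ and $r$ in (S). We assume that $\tau>0$ satisfies
\begin{equation}\label{tau}
\tau\|V\|\leq\kappa\quad\text{in (B)},\qquad
\tau^{1-\frac d{2r}}\|\Vs\|_*+\tau\|\Vb\|_{L^\infty}\leq\kappa\quad\text{in (S)},
\end{equation}
and we set
\[
\Lambda_t=52^{\,1+\lfloor |t|/\tau\rfloor}.
\]
The existence of $\tau$ is a restriction only in (S) with $d\geq3$, where it holds as soon as $\|\Vs\|_*<\kappa$. The Hartree equation
\begin{equation}\label{hartree}
i\partial_t z=hz+V^zz,\qquad \la\varphi,V^z\psi\ra=\la\varphi\otimes z,V\,\psi\otimes z\ra,
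\end{equation}
where $V^z=V*|z|^2$ in (S), defines a continuous flow $\Phi_t$ on the unit sphere of $\Z$ (see Subsection \ref{sub.dyn}).

If $\Gamma$ is a trace class operator on $\Z^{\otimes n}$, we write $\Gamma^{(p)}$ for its partial trace over the last $n-p$ factors, and we put $\Gamma^{(p)}=\Gamma$ for $p\geq n$. The trace norm $\|\Gamma^{(p)}\|_1$ is nondecreasing in $p\in\nz^*=\{1,2,\dots\}$. Let $\varrho_n$ be an exchangeable density matrix on $\Z^{\otimes n}$, for instance a bosonic state, and let $\mu_0$ be a Borel probability measure on the unit sphere of $\Z$. Define
\[
\varrho_n(t)=e^{-it\mathbf H_n}\varrho_ne^{it\mathbf H_n},\qquad
\varrho_\infty^{(p)}(t)=\int|z^{\otimes p}\ra\la z^{\otimes p}|\,d\mu_t(z),\qquad \mu_t=(\Phi_t)_\sharp\mu_0 .
\]
The error to be estimated is
\[
\delta_n(p,t)=\big\|\varrho_n^{(p)}(t)-\varrho_\infty^{(p)}(t)\big\|_1\quad(p\leq n),\qquad
\delta_n(p,t)=\delta_n(n,t)\quad(p>n).
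\]
Our main result makes no assumption on the initial state.

\begin{thm}\label{main}
Assume {\rm(B)} or {\rm(S)}, and \eqref{tau}. Let $n,p\in\nz^*$ and $t\in\rz$.
\begin{itemize}
\item[(i)] For every $\varrho_n$ and every $\mu_0$,
\begin{equation}\label{main-ineq}
\delta_n(p,t)\leq\Lambda_t\Big(\frac pn+\sup_{j\in\nz}\,e^{-j}\,\delta_n\big(\Lambda_t(p+j),0\big)\Big).
\end{equation}
\item[(ii)] For every self-adjoint, exchangeable, trace class operator $D$ on $\Z^{\otimes n}$,
\[
\big\|(e^{-it\mathbf H_n}De^{it\mathbf H_n})^{(p)}\big\|_1\leq
\Lambda_t\sup_{j\in\nz}\,e^{-j}\,\big\|D^{(\Lambda_t(p+j))}\big\|_1 .
\]
\end{itemize}
\end{thm}

To discuss rates, fix positive numbers $\alpha(n)\to\infty$ such that $\alpha(n)/n$ is bounded. Given $\gamma\geq1$ and a nondecreasing function $\omega:\nz^*\to(0,\infty)$, consider a measure $\mu_0$ and a sequence $(\varrho_n)_{n\in\nz^*}$ such that
\begin{equation}\label{init}
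\delta_n(p,0)\leq\frac{\omega(p)}{\alpha(n)}\qquad\text{whenever } n\geq\gamma p .
\end{equation}
For bosonic states, trace norm limits of the reduced density matrices are always given by such a measure \cite[Proposition 3.3]{AFP}. Theorem 1.2 of \cite{AFP} states that in the setting (B), the condition \eqref{init} with $\omega(p)=C_0C^p$, $C>2$, implies for every $T>0$
\begin{equation}\label{afp}
\delta_n(p,t)\leq C_T\frac{C^p}{\alpha(n)}\qquad\text{for } |t|\leq T,\ n\geq\gamma p .
\end{equation}
The next two theorems determine when such a conclusion holds. We call $\omega$ \emph{subexponential} if $\omega(p)^{1/p}\to1$.

\begin{thm}\label{rates}
Assume {\rm(B)} or {\rm(S)}, \eqref{tau} and \eqref{init}. Below, $C'$ is independent of $n$, $p$ and $t$.
\begin{itemize}
\item[(i)] If $\omega$ is subexponential, then for every $C>1$ and $T>0$ there is $C_T$ such that \eqref{afp} holds, even without the restriction $n\geq\gamma p$.
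\item[(ii)] If $\omega(p)=C_0p^a$ with $a\geq1$, then $\delta_n(p,t)\leq C'\Lambda_t^{a+1}p^a/\alpha(n)$.
\item[(iii)] If $\omega(p)=C_0C^p$ with $C>1$, then
\[
\delta_n(p,t)\leq C'\Lambda_t^2\,\frac{e^p}{\alpha(n)^{\theta(t)}},\qquad
\theta(t)=\min\Big(1,\frac1{\Lambda_t\log C}\Big).
\]
\end{itemize}
\end{thm}

\begin{thm}\label{sharp}
In {\rm(i)} and {\rm(ii)}, let $d\geq1$, $h=-\Delta$ and $V(x)=-12e^{-2|x^1|}$, where $x^1$ is the first coordinate of $x\in\rz^d$. In each case there are a measure $\mu_0$ and a sequence of bosonic states which satisfy \eqref{init} with $\gamma=1$ and have the stated property.
\begin{itemize}
\item[(i)] For $\omega(p)=\sqrt e\,2^p$: $\ \liminf_{n}\alpha(n)^{\pi/(4|t|)}\,\delta_n(1,t)\geq\frac12$ whenever $|t|>\pi/4$.
\item[(ii)] For any $\omega$ which is not subexponential: $\alpha(n)\,\delta_n(1,t)\to\infty$ whenever $|t|$ is large enough.
\item[(iii)] For $\omega(p)=C^p$, $C>1$, and a fixed system of type {\rm(B)} with $\Z=\mathbb C^2$:
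\[
\liminf_{n}\alpha(n)^{\vartheta(t)}\,\delta_n(1,t)>0,\qquad \vartheta(t)=\frac{\log\coth(t/2)}{\log C},
\]
whenever $t>0$ and $\vartheta(t)<1$.
\end{itemize}
\end{thm}

\begin{remarks}\
\begin{itemize}
\item[1)] By Theorem \ref{sharp}(i), \cite[Theorem 1.2]{AFP} is false as stated (we refer throughout to the arXiv version). In \cite[Subsection 4.2]{AFP}, the factor $2^{p-1}$ in the bound $\binom{p+k-1}k\leq2^{p+k-1}$ is omitted. When it is restored, each time step doubles $C$. The length of a step is proportional to $1/C$, so the steps cover only a bounded interval. The resulting short time statement is recovered in Remark \ref{rem.short}.
\item[2)] Theorems \ref{rates}(i) and \ref{sharp}(ii) show that subexponential growth is the necessary and sufficient condition on $\omega$. Since $\vartheta(t)\sim2e^{-t}/\log C$ as $t\to\infty$, the exponential decay of $\theta(t)$ in Theorem \ref{rates}(iii) cannot be avoided either.
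\item[3)] The setting {\rm(S)} contains $\lambda|x|^{-a}$ for all $\lambda\in\rz$ and $0<a<\min(2,d)$, hence the Coulomb potential, as well as the delta interaction for $d=1$. For $d\geq3$ it contains every real even $V\in L^{d/2}+L^\infty$, and $\lambda|x|^{-2}$ for small $|\lambda|$. If $d\geq3$ and $\Vb=0$, then $\tau$ is arbitrary and the estimates are uniform in time, with $\Lambda_t=52$.
\item[4)] The term $p/n$, the exponential growth of $\Lambda_t$ and the exponent $d/2$ are optimal in general (Propositions \ref{prop.pn} and \ref{prop.super}). The numerical constants are not optimized. The repulsive inverse square potential with a large coupling is not covered.
\end{itemize}
\end{remarks}

The proof of Theorem \ref{main} has two ingredients. First, we keep the time fixed and differentiate with respect to the coupling constant. The generator of this auxiliary evolution is a mean field Hamiltonian whose $k$-body interactions are bounded and exponentially small in $k$, uniformly over the potentials satisfying \eqref{tau}. This step uses Kato's smooth perturbation theory \cite{Kato}, in the many-body form of Iorio and O'Carroll \cite{IO}, and the endpoint argument of Keel and Tao \cite{KT}; see also \cite{Hong}. Kato smoothing was applied to the mean field limit by Fr\"ohlich, Knowles and Schwarz \cite{FKS}. Second, we show that the $p$-particle reduced density matrix evolves approximately under the mean field Hamiltonian of $p$ particles, with an error which does not grow with $p$. This rests on an orthogonality property of the kind introduced by Hoeffding for $U$-statistics \cite{Hoe}. The resulting hierarchy is solved with a weight similar to those of the abstract Cauchy--Kowalevski theorem \cite{Nir}.

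Theorem \ref{main}(ii) is close in spirit to a result of Kuwahara \cite{Kuw}, who proved for bounded spin interactions that an evolved $p$-body observable is well approximated by observables of order $e^{c|t|}p$. Hierarchies of inequalities between marginals were used by Lacker \cite{Lac} to obtain sharp rates for interacting diffusions.

Section \ref{sec.exp} constructs the auxiliary evolution and Section \ref{sec.rdm} contains the estimates on reduced density matrices. Theorems \ref{main} and \ref{rates} are proved in Section \ref{sec.rate}. Section \ref{sec.ex} is devoted to examples, which include the proof of Theorem \ref{sharp}.

\section{Mean field expansion}\label{sec.exp}

We write $[n]=\{1,\dots,n\}$. If $w$ is an exchangeable operator on $\Z^{\otimes k}$ and $S\subset[n]$ has $k$ elements, then $w_S$ denotes $w$ acting on the particles in $S$. A \emph{pair} is a set of two particles.

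\subsection{Classical and quantum dynamics}\label{sub.dyn}

In the setting (B), $\mathbf H_n$ is a bounded perturbation of a self-adjoint operator, and $\Phi_t$ is given by a fixed point argument and the conservation of the norm. We shall use the classical mean field limit \cite{Spo} (see also \cite{AN2}): in the setting (B), for $\|z\|=1$, $t\in\rz$ and $p\in\nz^*$,
\begin{equation}\label{spohn}
\lim_{N\to\infty}\Big\|\big(e^{-it\mathbf H_N}|z^{\otimes N}\ra\la z^{\otimes N}|e^{it\mathbf H_N}\big)^{(p)}
-|\Phi_t(z)^{\otimes p}\ra\la\Phi_t(z)^{\otimes p}|\Big\|_1=0 .
\end{equation}
The following standard lemma defines both dynamics in (S) and reduces our task to uniform estimates for bounded potentials.

\begin{lem}\label{lem.approx}
Assume {\rm(S)} and \eqref{tau}, with $\kappa$ small enough. Then $\mathbf H_n$ is self-adjoint as a form sum on $H^1(\rz^{dn})$, and \eqref{hartree} defines a continuous flow on the unit sphere. There are bounded, real and even functions $\Vs_\nu$, $\nu\in\nz^*$, with $\|\Vs_\nu\|_*\leq\|\Vs\|_*$, such that the dynamics associated with $\Vs_\nu+\Vb$ satisfy, for all $t$, $n$ and $\|z\|=1$,
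\[
e^{-it\mathbf H_{n,\nu}}\to e^{-it\mathbf H_n}\ \text{ strongly},\qquad \Phi_{t,\nu}(z)\to\Phi_t(z).
\]
\end{lem}
\proof
Take $\Vs_\nu=\Vs1_{\{|\Vs|\leq\nu\}}$ if $d\geq2$. If $d=1$, take $\Vs_\nu=\Vs*\chi_\nu$ with $\chi_\nu$ an even nonnegative mollifier. By the Sobolev inequalities (for $d\geq3$, the Lorentz embedding $\dot H^1\subset L^{2d/(d-2),2}$), the interaction terms $\mathcal V$ and $\mathcal V_\nu$ in \eqref{ham} are form bounded by the kinetic energy with relative bound $1/2$, uniformly in $\nu$. Moreover $\mathcal V_\nu\Psi\to\mathcal V\Psi$ in $H^{-1}$ for each $\Psi\in H^1$. For $d\geq2$ this follows from dominated convergence. For $d=1$ it holds because $H^1$ embeds in the bounded $\frac12$-H\"older functions of $x_i-x_j$ with values in $L^2$ of the remaining variables. The resolvent identity now gives strong resolvent convergence, hence strong convergence of the groups.

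Let $I=[-\tau,\tau]$ and $X=L^{8r/d}(I;L^{4r/(2r-1)}(\rz^d))$. This is an admissible Strichartz space \cite{KT}. The inequalities of H\"older and Young (weak Young if $d\geq3$) give
\begin{align*}
\|(|\Vs|*|u_1u_2|)u_3\|_{X'}&\leq C\tau^{1-\frac d{2r}}\|\Vs\|_*\textstyle\prod_i\|u_i\|_X,\\
\|(\Vb*(u_1u_2))u_3\|_{L^1(I;L^2)}&\leq2\tau\|\Vb\|_{L^\infty}\textstyle\prod_i\|u_i\|_{L^\infty(I;L^2)} .
\end{align*}
Thus, for $\kappa$ small and $\|z\|=1$, the Duhamel map of \eqref{hartree} is a $\frac12$-contraction on a fixed ball of $C(I;L^2)\cap X$, and so are those of the approximate equations. The fixed points $u$ and $u_\nu$ are Lipschitz functions of $z$, uniformly in $\nu$, and their distance is at most $C\|((\Vs-\Vs_\nu)*|u|^2)u\|_{X'}$. This tends to zero, by dominated convergence if $d\geq2$, and because $\chi_\nu*|u|^2\to|u|^2$ in $L^4(I;L^2)$ if $d=1$. The conservation of the norm and the group law pass to the limit, and iteration covers all times.
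\fin

\subsection{Smoothing estimates}

In the rest of this section $V$ is bounded. For $k\geq2$ and a family $g=(g_c)$ of complex numbers indexed by the pairs $c\subset[k]$, set
\[
H(g)=\sum_{i=1}^kh_i+\sum_cg_cV_c,\qquad U_g(t)=e^{-itH(g)},\qquad X^g(t)=U_g(-t)XU_g(t).
\]
Here $X$ is a bounded operator on $\Z^{\otimes k}$, and $U_g$ is a strongly continuous group, in general not unitary. In particular $X^0(t)$ is the free evolution of $X$. To strongly continuous families $a(t),b(t)$ of bounded operators we associate the following maps, where $\Psi\in\Z^{\otimes k}$ and $F\in L^2([0,\tau];\Z^{\otimes k})$:
\begin{gather*}
\sA[a]F=\int_0^\tau a(s)F(s)\,ds,\qquad (\sB[b]\Psi)(t)=b(t)\Psi,\\
(\sK^\pm[b,a]F)(t)=\int_0^\tau1_{\{\pm(t-s)>0\}}\,b(t)a(s)F(s)\,ds .
\end{gather*}
The maps $\sB$ and $\sK^\pm$ take their values in $L^2([0,\tau];\Z^{\otimes k})$.

\begin{defn}
We say that $V$ is $\eta$-small if $V=ab$, where $a$ and $b$ are bounded exchangeable operators on $\Z^{\otimes2}$ such that, for all $k$ and all pairs $f,f'\subset[k]$,
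\[
\|\sA[a_{f'}^0]\|\leq\sqrt\eta,\qquad\|\sB[b_f^0]\|\leq\sqrt\eta,\qquad\|\sK^\pm[b_f^0,a_{f'}^0]\|\leq\eta .
\]
\end{defn}
The substitution $t\mapsto\tau-t$ and a unitary conjugation show that this property is unchanged when $(h,V)$ is replaced by $(-h,-V)$.

\begin{lem}\label{lem.small}
Assume \eqref{tau}, and either {\rm(B)}, or {\rm(S)} with $\Vs$ a bounded function. Then $V$ is $C\kappa$-small, where $C=1$ in {\rm(B)} and $C=C(d,r)$ in {\rm(S)}.
\end{lem}
\proof
In (B), with $V\neq0$, take $b=\|V\|^{1/2}$ and $a=V/b$. In (S), take $b=|\Vs|^{1/2}+\|\Vb\|_{L^\infty}^{1/2}$. Then $V=ab$, where $a$ is the product of $b$ and a function bounded by $1$. It is therefore enough to prove the estimates with $a$ replaced by $b$.

For bounded, even and nonnegative functions $u,v$ put
\[
L(u)=\|\sB[u_f^0]\|=\|\sA[u_f^0]\|,\qquad K_{ff'}(u,v)=\max_\pm\|\sK^\pm[u_f^0,v_{f'}^0]\| .
\]
We use four facts.

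(a) $L(u)^2\leq2K_{ff}(u,u)$, since $\sB\sB^*=\sK^++\sK^-$.

(b) If $f\cap f'=\emptyset$, then $K_{ff'}(u,v)\leq L(u)L(v)$. Indeed $u_f^0(t)$ and $v_{f'}^0(s)$ commute, so
\[
|\la G,\sK^\pm F\ra|\leq\iint\|v_{f'}^0(s)G(t)\|\,\|u_f^0(t)F(s)\|\,ds\,dt\leq L(v)\|G\|\,L(u)\|F\| .
\]

(c) If $J$ is an interval, the operator with kernel $1_J(t-s)u_f^0(t)v_{f'}^0(s)$ has norm at most
\[
|J|^{1/2}\min\big(L(u)\|v\|_{L^\infty},\ \|u\|_{L^\infty}L(v)\big).
\]
The first bound follows from the Cauchy--Schwarz inequality in $s$, and the second by taking adjoints.

(d) If $f\cap f'\neq\emptyset$ and $2\leq q\leq\infty$, then $\|u_f^0(t)v_{f'}^0(s)\|\leq|t-s|^{-d/q}\|u\|_{L^q}\|v\|_{L^q}$. For $f=f'$ this is the free dispersive estimate in the relative coordinate, combined with H\"older's inequality. For $f=\{1,2\}$ and $f'=\{1,3\}$, write
\[
u_{12}\,e^{i\sigma(\Delta_1+\Delta_2+\Delta_3)}\,v_{13}=e^{i\sigma\Delta_3}\big(u_{12}\,e^{i\sigma\Delta_1}\,v_{13}\big)e^{i\sigma\Delta_2}
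\]
and use the same estimate in $x_1$, for fixed $x_2$ and $x_3$.

By (a), (b) and (c) with $|J|=\tau$, it remains to show that $v=|\Vs|^{1/2}$ satisfies
\[
K_{ff'}(v,v)\leq C\tau^{1-\frac d{2r}}\|\Vs\|_*\qquad\text{when } f\cap f'\neq\emptyset .
\]
For $d\leq2$ this follows from (d) with $q=2r>d$ and Young's inequality in time.

Let $d\geq3$ and $\beta=d/2-1$. By homogeneity, assume $\|\Vs\|_*=1$. For $l\in\mathbb Z$ set $E_l=\{2^l<v\leq2^{l+1}\}$ and $v_l=v1_{E_l}$. Then $|E_l|\leq2^{-ld}$, so $\|v_l\|_{L^\infty}\leq2^{1+l}$ and $\|v_l\|_{L^2}\leq2^{1-l\beta}$. By (a) and (d),
\[
L(v_l)^2\leq8\int_0^\infty\min\big(4^l,4^{-l\beta}\sigma^{-d/2}\big)\,d\sigma=C .
\]
For $l,m,j\in\mathbb Z$, let $\sK_{lmj}$ be the part of $\sK^\pm[(v_l)_f^0,(v_m)_{f'}^0]$ on which $4^{-j}\leq|t-s|<4^{1-j}$. Put $x=l-j$ and $y=m-j$. By (c), and by (d) with $q=2$,
\[
\|\sK_{lmj}\|\leq C\min\big(2^x,2^y,2^{-\beta(x+y)}\big)\leq C2^{-\beta'(|x|+|y|)}
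\]
for some $\beta'>0$. The last step holds because the homogeneous function $\max(-x,-y,\beta(x+y))$ is positive away from the origin. The functions $G_l(t)=(1_{E_l})_f^0(t)G(t)$ satisfy $\sum_l\|G_l\|^2\leq\|G\|^2$, and the same is true of $F_m(s)=(1_{E_m})_{f'}^0(s)F(s)$. Hence
\[
|\la G,\sK^\pm[v_f^0,v_{f'}^0]F\ra|\leq C\sum_j\Big(\sum_l2^{-\beta'|l-j|}\|G_l\|\Big)\Big(\sum_m2^{-\beta'|m-j|}\|F_m\|\Big)\leq C\|G\|\|F\| .
\]
\fin

These estimates remain true for interacting particles, uniformly in their number and even for complex couplings.

\begin{lem}\label{lem.complex}
Let $V$ be $\eta$-small and suppose that $\sum_{c\ni i}|g_c|\leq1/(80\eta)$ for every $i\in[k]$. Then, for all pairs $f,f'$,
\begin{equation}\label{ind}
\|\sA[a_{f'}^g]\|\leq2\sqrt\eta,\qquad\|\sB[b_f^g]\|\leq2\sqrt\eta,\qquad\|\sK^\pm[b_f^g,a_{f'}^g]\|\leq4\eta .
\end{equation}
Consequently $\big\|\int_0^tV_f^g(s)\,ds\big\|\leq4\eta$ for $|t|\leq\tau$.
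\end{lem}
\proof
We argue by induction on the number of nonzero couplings, the case $g=0$ being the hypothesis. Fix $f$ and $f'$. Let $E$ be the set of pairs which meet $f\cup f'$, and let $g'$ be obtained from $g$ by setting $g_c=0$ for $c\in E$. The particles in $f\cup f'$ are free under $H(g')$, so
\begin{equation}\label{free}
b_f^{g'}=b_f^0,\qquad a_{f'}^{g'}=a_{f'}^0 .
\end{equation}
If $g'=g$, this proves \eqref{ind} for $f,f'$. Otherwise \eqref{ind} holds for $g'$ and all pairs. Denote the corresponding maps by $\sA_c$, $\sB_c$ and $\sK^\pm_{cc'}$.

The operator $\Omega(t,s)=U_{g'}(-t)U_g(t-s)U_{g'}(s)$ is the propagator of $\sum_{c\in E}g_c\,a_c^{g'}(t)b_c^{g'}(t)$. For $\pm(t-s)>0$ its Dyson series is
\[
\Omega(t,s)=1+\sum_{\ell\geq1}(\mp i)^\ell\sum_{c_1,\dots,c_\ell\in E}g_{c_1}\cdots g_{c_\ell}\;
\sA_{c_1}1_J\,\sK^\pm_{c_1c_2}\cdots\sK^\pm_{c_{\ell-1}c_\ell}1_J\,\sB_{c_\ell},
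\]
where $J$ is the interval between $s$ and $t$. Since $|f\cup f'|\leq4$, we have $4\eta\sum_{c\in E}|g_c|\leq1/5$. As $\sum_{\ell\geq1}5^{-\ell}=1/4$, it follows that $\|\Omega(t,s)\|\leq5/4$ on $[0,\tau]^2$. Now write
\begin{align*}
a_{f'}^g(s)&=\big[\Omega(0,s)\,a_{f'}^{g'}(s)\big]\,\Omega(s,0),\\
b_f^g(t)&=\Omega(0,t)\,\big[b_f^{g'}(t)\,\Omega(t,0)\big],\\
b_f^g(t)a_{f'}^g(s)&=\Omega(0,t)\,\big[b_f^{g'}(t)\,\Omega(t,s)\,a_{f'}^{g'}(s)\big]\,\Omega(s,0).
\end{align*}
We bound each factor outside the brackets by $5/4$ and expand the factor $\Omega$ inside. By \eqref{free}, the terms of order zero give maps of norm at most $\sqrt\eta$, $\sqrt\eta$ and $\eta$. Up to the coefficient $g_{c_1}\cdots g_{c_\ell}$ and a phase, the terms of order $\ell\geq1$ give respectively
\[
\sA_{c_1}\sK^-_{c_1c_2}\cdots\sK^-_{c_\ell f'},\qquad
\sK^+_{fc_1}\cdots\sK^+_{c_{\ell-1}c_\ell}\sB_{c_\ell},\qquad
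\sK^\pm_{fc_1}\cdots\sK^\pm_{c_\ell f'} .
\]
The first two norms in \eqref{ind} are therefore at most $\frac54(\sqrt\eta+\frac14\cdot2\sqrt\eta)\leq2\sqrt\eta$, and the third is at most $\frac{25}{16}(\eta+\frac14\cdot4\eta)\leq4\eta$. This closes the induction.

Finally, $\int_0^tV_f^g(s)\,ds=\sA[a_f^g]1_{[0,t]}\sB[b_f^g]$ for $0\leq t\leq\tau$. For negative $t$, apply this to $(-h,-V)$.
\fin

\subsection{Expansion in the coupling constant}

For a bounded exchangeable operator $w$ on $\Z^{\otimes k}$, define the mean field Hamiltonian
\[
\mathbf G_n(w)=n\binom nk^{-1}\sum_{S\subset[n],\,|S|=k}w_S\quad(n\geq k),\qquad\mathbf G_n(w)=0\quad(n<k).
\]
Fix $t\in[-\tau,\tau]$. The unitary operators
\[
\mathbf U_n(s)=\exp\Big(-it\Big(\sum_{i=1}^nh_i+\frac sn\sum_{i<j}V_{ij}\Big)\Big),\qquad0\leq s\leq1,
\]
connect the free evolution to $e^{-it\mathbf H_n}$.

\begin{prop}\label{prop.exp}
Let $0<\eps\leq1$ and let $V$ be $\eta$-small, with $\eta=\eps/500$. There are bounded, self-adjoint and exchangeable operators $w_{k,n}(s)$ on $\Z^{\otimes k}$, norm continuous in $s$ and zero for $k>n$, such that
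\begin{equation}\label{gen}
i\partial_s\mathbf U_n(s)=\sum_{k\geq2}\mathbf G_n\big(w_{k,n}(s)\big)\,\mathbf U_n(s)
\end{equation}
and, for all $k\geq2$, $N\geq n\geq1$ and $0\leq s\leq1$,
\begin{equation}\label{wbound}
\|w_{k,n}(s)\|\leq\eps^{k-1},\qquad\|w_{k,n}(s)-w_{k,N}(s)\|\leq\frac{k^2}n\,\eps^{k-1}.
\end{equation}
\end{prop}
\proof
For a finite set $S$ of particles and $\zeta\in\mathbb C$, let $H_S(\zeta)=\sum_{i\in S}h_i+\zeta\sum_{c\subset S}V_c$ and
\[
\mathcal G_S(\zeta)=\sum_{c\subset S}\int_0^te^{-it'H_S(\zeta)}\,V_c\,e^{it'H_S(\zeta)}\,dt',\qquad
\mathcal W_S(\zeta)=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\mathcal G_{S'}(\zeta).
\]
These operators act as the identity outside $S$ and commute with the permutations of $S$. They are entire in $\zeta$, self-adjoint for real $\zeta$, and zero if $|S|\leq1$. Duhamel's formula and M\"obius inversion give
\begin{equation}\label{mobius}
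i\partial_s\mathbf U_n(s)=\frac1n\,\mathcal G_{[n]}(s/n)\,\mathbf U_n(s),\qquad\mathcal G_{[n]}=\sum_{S\subset[n]}\mathcal W_S .
\end{equation}

The coefficient of $\zeta^\ell$ in $\mathcal G_S(\zeta)$ is a sum, over the sequences of pairs $c_0,\dots,c_\ell\subset S$, of time integrals of
\[
\big[V_{c_\ell}^0(t_\ell),\dots,\big[V_{c_1}^0(t_1),V_{c_0}^0(t_0)\big]\dots\big].
\]
The contribution of a given sequence does not depend on $S$. Hence only the sequences with union $S$ remain in $\mathcal W_S$. The commutator vanishes unless each pair after $c_0$ meets the union of the preceding ones, and then $|S|\leq\ell+2$. Therefore
\[
\mathcal W_{[k]}(\zeta)=\zeta^{k-2}W_k(\zeta)\qquad\text{with $W_k$ entire.}
\]
Let $R_k=1/(80\eta k)\geq1/k$. By Lemma \ref{lem.complex}, $\|\mathcal G_S(\zeta)\|\leq2\eta k^2$ if $|S|\leq k$ and $|\zeta|\leq R_k$. The maximum principle and $k^k\leq e^kk!$ yield, for $|\zeta|\leq R_k$,
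\[
\|W_k(\zeta)\|\leq2^{k+1}\eta k^2R_k^{2-k}\leq\frac e{20}\,k!\,(160e\eta)^{k-1}\leq\frac17\,k!\,\eps^{k-1}.
\]
By the Schwarz lemma, $\|W_k(\zeta)-W_k(0)\|\leq\frac27\,k!\,\eps^{k-1}k|\zeta|$ on the same disc.

Set $w_{k,n}(s)=s^{k-2}\binom nkn^{-k}W_k(s/n)$. Then \eqref{gen} is a rewriting of \eqref{mobius}. For $k\leq n$ we have $s/n\leq R_k$, which gives the first bound in \eqref{wbound}. Since $0\leq1-k!\binom nkn^{-k}\leq k^2/(2n)$, we also obtain
\[
\Big\|w_{k,n}(s)-\frac{s^{k-2}}{k!}W_k(0)\Big\|\leq\frac17\,\eps^{k-1}\Big(\frac{k^2}{2n}+\frac{2k}n\Big)\leq\frac{k^2}{2n}\,\eps^{k-1}.
\]
This remains true for $k>n$, where $w_{k,n}=0$. The second bound in \eqref{wbound} follows.
\fin

\section{Reduced density matrices}\label{sec.rdm}

In this section $w$ is a bounded, self-adjoint and exchangeable operator on $\Z^{\otimes k}$, $k\geq2$, and $\Gamma$ is a self-adjoint, exchangeable, trace class operator on $\Z^{\otimes N}$. We do not assume that $\Gamma$ is positive. We write $\cL_N^w\Gamma=[\mathbf G_N(w),\Gamma]$ and show that partial traces almost intertwine the maps $\cL_N^w$.

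\subsection{An orthogonality estimate}

Let $p,k\leq N$. For $S\subset[N]$ with $|S|=k$, the operator $[w_S,\Gamma]^{(p)}$ depends only on $S\cap[p]$. It can be computed from $\Gamma^{(q)}$ whenever $S\cup[p]\subset[q]$. Let $T_j$ be its mean over the sets $S$ with $|S\cap[p]|=j$, if there are any. Then
\begin{equation}\label{T}
T_0=0,\qquad\|T_j\|_1\leq2\|w\|\,\|\Gamma^{(p+k)}\|_1,\qquad(\cL_N^w\Gamma)^{(p)}=N\,\mathbb E\,T_J,
\end{equation}
where $J=|S\cap[p]|$ for a uniformly chosen $S$. This random variable satisfies $\mathbb EJ=kp/N$ and
\begin{equation}\label{moments}
\mathbb E\,J(J-1)=k(k-1)\frac{p(p-1)}{N(N-1)},\qquad\mathbb E\,J(k-J)=k(k-1)\frac{p(N-p)}{N(N-1)} .
\end{equation}
The next lemma says that $T_j$ is almost linear in $j$.

\begin{lem}\label{lem.second}
If $k\leq m\leq N-p$ and $0\leq j\leq\min(p,k)-2$, then
\[
\|T_{j+2}-2T_{j+1}+T_j\|_1\leq\frac{8k}{\min(p,m)}\,\|w\|\,\|\Gamma^{(p+m)}\|_1 .
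\]
\end{lem}
\proof
Let $\nu=\min(p,m)$ and $\Gamma'=\Gamma^{(p+m)}$. If $\nu\leq k$, the claim follows from \eqref{T}. Otherwise set $M=\nu-k+2$, so that $M\geq2\nu/k>2$. Choose $R\subset[p+m]$ with $|R|=k-2$ and $|R\cap[p]|=j$. Outside $R$, choose distinct particles $x_1,\dots,x_M\in[p]$ and $y_1,\dots,y_M\in[p+m]\setminus[p]$. For $1\leq i<l\leq M$ define
\[
X_{il}=w_{R\cup\{x_i,x_l\}}-w_{R\cup\{x_i,y_l\}}-w_{R\cup\{y_i,x_l\}}+w_{R\cup\{y_i,y_l\}},
\]
and let $X$ be the mean of these $\binom M2$ self-adjoint operators. Conjugation by the transposition of $x_q$ and $y_q$ changes the sign of $X_{il}$ if $q\in\{i,l\}$, and fixes it otherwise. It also fixes $|\Gamma'|$. Hence $\Tr[X_{il}X_{i'l'}|\Gamma'|]=0$ unless $(i,l)=(i',l')$, and
\[
\Tr[X^2|\Gamma'|]\leq16\|w\|^2\binom M2^{-1}\|\Gamma'\|_1\leq\frac{64}{M^2}\|w\|^2\|\Gamma'\|_1 .
\]
By the Cauchy--Schwarz inequality for Hilbert--Schmidt operators,
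\[
\|[X,\Gamma']\|_1\leq2\,\Tr[X^2|\Gamma'|]^{1/2}\|\Gamma'\|_1^{1/2}\leq\frac{16}M\|w\|\|\Gamma'\|_1\leq\frac{8k}\nu\|w\|\|\Gamma'\|_1 .
\]
The same bound holds for the mean $\bar X$ of the conjugates of $X$ by the permutations of $[p+m]$ which preserve $[p]$. Since $[\bar X,\Gamma']^{(p)}=T_{j+2}-2T_{j+1}+T_j$, the lemma follows.
\fin

\subsection{Changing the number of particles}

\begin{prop}\label{prop.rdm}
For $1\leq p\leq n\leq N$ and every $m\in\nz^*$,
\begin{align}
\big\|(\cL_N^w\Gamma)^{(p)}\big\|_1&\leq2kp\,\|w\|\,\|\Gamma^{(p+k)}\|_1,\label{r0}\\
\big\|(\cL_N^w\Gamma)^{(p)}-\cL_p^w\Gamma^{(p)}\big\|_1&\leq4k^3\max\Big(1,\frac pm\Big)\|w\|\,\|\Gamma^{(p+m+k)}\|_1,\label{r1}\\
\big\|(\cL_N^w\Gamma)^{(p)}-(\cL_n^w\Gamma^{(n)})^{(p)}\big\|_1&\leq8k^4\,\frac pn\,\|w\|\,\|\Gamma\|_1 .\label{r2}
\end{align}
\end{prop}
\proof
We may assume $N\geq k$ and $\|w\|=1$. The bound \eqref{r0} follows from \eqref{T} and $N\,\mathbb P(J>0)\leq kp$.

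\emph{Proof of \eqref{r1}.} If $p<k$, then $\cL_p^w=0$ and \eqref{r0} suffices. If $p\geq k$, then $\cL_p^w\Gamma^{(p)}=pT_k$, and the operator to be estimated is
\begin{equation}\label{two}
N\,\mathbb E(T_J-T_k)+(N-p)T_k=N\,\mathbb E\Big(T_J-\frac JkT_k\Big).
\end{equation}
Suppose that $N-p<k$. Then $N\,\mathbb P(J<k)\leq k(N-p)\leq k^2$, so the left side of \eqref{two} has norm at most $(4k^2+2k)\|\Gamma^{(p+k)}\|_1$, which suffices.

Suppose now that $N-p\geq k$. By Lemma \ref{lem.second}, applied with $\min(m+k,N-p)$ in place of $m$, the second differences of $T_0,\dots,T_k$ have norm at most
\[
\beta=\frac{8k}{\min(p,N-p,m)}\,\|\Gamma^{(p+m+k)}\|_1 .
\]
Since $T_0=0$, linear interpolation gives $\|T_j-\frac jkT_k\|_1\leq\frac12j(k-j)\beta$. By \eqref{moments}, the right side of \eqref{two} has norm at most
\[
\frac{k^2}2\,\frac{p(N-p)}{N-1}\,\beta\leq\frac{k^2}2\min(p,N-p)\,\beta\leq4k^3\max\Big(1,\frac pm\Big)\|\Gamma^{(p+m+k)}\|_1 .
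\]

\emph{Proof of \eqref{r2}.} Using \eqref{r1} with $p$ and $m$ both replaced by $n$, and then taking a partial trace, we bound the left side by $4k^3\|\Gamma\|_1$. This suffices if $2p>n$ or $2k>n$. Otherwise $n-p\geq\max(p,k)$. The operators $T_j$, $0\leq j\leq\min(p,k)$, are then the same for $\Gamma$ and for $\Gamma^{(n)}$. By Lemma \ref{lem.second} with $m=n-p$, their second differences have norm at most $\beta=8k\|\Gamma\|_1/p$, so $\|T_j-jT_1\|_1\leq\frac12j(j-1)\beta$. By \eqref{T} and \eqref{moments}, for $M\in\{n,N\}$,
\[
\big\|(\cL_M^w\Gamma^{(M)})^{(p)}-kp\,T_1\big\|_1\leq\frac{k^2}2\,\frac{p(p-1)}{M-1}\,\beta\leq4k^3\,\frac pn\,\|\Gamma\|_1 .
\]
The triangle inequality gives \eqref{r2}.
\fin

\section{Rate of convergence}\label{sec.rate}

We fix $\eps=10^{-6}$, so that
\begin{equation}\label{eps}
40\sum_{k\geq2}k^3e^{2k+2}\eps^{k-1}\leq\frac12,\qquad\Sigma:=\sum_{k\geq2}k^4\eps^{k-1}\leq\frac1{18}.
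\end{equation}
We then fix $\kappa$ so that Lemma \ref{lem.approx} applies and $C\kappa\leq\eps/500$ in Lemma \ref{lem.small}.

\subsection{Short time estimate}

\begin{prop}\label{prop.short}
Assume {\rm(B)} or {\rm(S)}, and \eqref{tau}. Let $|t|\leq\tau$ and $1\leq p\leq n$. If $D$ is a self-adjoint, exchangeable, trace class operator on $\Z^{\otimes n}$, then
\begin{equation}\label{s1}
\big\|(e^{-it\mathbf H_n}De^{it\mathbf H_n})^{(p)}\big\|_1\leq17\sup_{j\in\nz}e^{-j}\|D^{(3p+j)}\|_1 .
\end{equation}
If $\|z\|=1$, then
\begin{equation}\label{s2}
\Big\|\big(e^{-it\mathbf H_n}|z^{\otimes n}\ra\la z^{\otimes n}|e^{it\mathbf H_n}\big)^{(p)}-|\Phi_t(z)^{\otimes p}\ra\la\Phi_t(z)^{\otimes p}|\Big\|_1\leq\frac pn .
\end{equation}
\end{prop}
\proof
Both inequalities are stable under the limits in Lemma \ref{lem.approx}. We may therefore assume that $V$ is bounded and $(\eps/500)$-small, and use Proposition \ref{prop.exp}.

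\emph{Step 1: a hierarchy of inequalities.} Let $D(s)$, $0\leq s\leq1$, be a $C^1$ family of self-adjoint, exchangeable, trace class operators on $\Z^{\otimes n}$, and write
\begin{equation}\label{eqD}
i\partial_sD(s)=\sum_k\cL_n^{w_{k,n}(s)}D(s)+E(s),\qquad u_s(q)=\|D(s)^{(q)}\|_1 .
\end{equation}
For $q\leq n$, taking a partial trace and using \eqref{r1} and \eqref{wbound}, we get
\[
i\partial_sD(s)^{(q)}=\Big[\sum_k\mathbf G_q\big(w_{k,n}(s)\big),D(s)^{(q)}\Big]+\mathcal R_q(s)+E(s)^{(q)},
\]
where, for every $m\in\nz^*$,
\begin{equation}\label{R}
\|\mathcal R_q(s)\|_1\leq4\max\Big(1,\frac qm\Big)\sum_{k\geq2}k^3\eps^{k-1}u_s(q+m+k).
\end{equation}
The commutator generates unitary conjugations, which preserve the trace norm. Hence
\begin{equation}\label{hier}
u_s(q)\leq u_0(q)+\int_0^s\Big(\|\mathcal R_q(s')\|_1+\|E(s')^{(q)}\|_1\Big)ds',\qquad q\leq n .
\end{equation}

\emph{Step 2: proof of \eqref{s1}.} Take $D(s)=\mathbf U_n(s)D\,\mathbf U_n(s)^*$. Then $E=0$, and $u_0(q)=\|D^{(q)}\|_1$ because $\mathbf U_n(0)$ is a tensor power. Let $x_-=\max(0,-x)$ and define
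\[
\phi(x)=\begin{cases}(1-x)^{-1},&x\leq0,\\ e^x,&x\geq0,\end{cases}
\qquad y_s(q)=e^s\phi\big((1+s)q-3p\big).
\]
The function $\phi$ is $C^1$, with $\phi'/\phi=(1+x_-)^{-1}\in(0,1]$. The numbers
\[
Y=\sup_{0\leq s\leq1,\ q\geq1}\frac{u_s(q)}{y_s(q)},\qquad Y_0=\sup_{q\geq1}\frac{u_0(q)}{y_0(q)}
\]
are finite. Since $y_s$ is increasing and $u_s$ is constant for $q\geq n$, the suprema may be restricted to $q\leq n$.

Given $s$ and $q\leq n$, let $x=(1+s)q-3p$ and choose $m=1+\lfloor x_-/4\rfloor$. Then $2m\leq2+x_-/2$ and $1+x_-\leq5m$. Therefore
\begin{gather*}
y_s(q+m+k)\leq e^s\phi(x+2m+2k)\leq e^{2k+2}e^s\phi(x+x_-/2)\leq2e^{2k+2}y_s(q),\\
\max\Big(1,\frac qm\Big)y_s(q)\leq5\Big(1+\frac q{1+x_-}\Big)y_s(q)=5\,\partial_sy_s(q).
\end{gather*}
By \eqref{R} and \eqref{eps}, $\|\mathcal R_q(s)\|_1\leq\frac12Y\partial_sy_s(q)$. Now \eqref{hier} gives $u_s(q)\leq(Y_0+\frac12Y)y_s(q)$, so $Y\leq2Y_0$. By the monotonicity of $u_0$,
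\[
Y_0\leq(1+3p)\sup_{j\in\nz}e^{-j}u_0(3p+j).
\]
Since $u_1(p)\leq2Y_0\,y_1(p)=2eY_0/(1+p)$ and $6e<17$, this proves \eqref{s1}.

\emph{Step 3: proof of \eqref{s2}.} Let $\Gamma_M(s)=\mathbf U_M(s)|z^{\otimes M}\ra\la z^{\otimes M}|\mathbf U_M(s)^*$. For $N\geq n$, take $D(s)=\Gamma_n(s)-\Gamma_N(s)^{(n)}$. Then $D(0)=0$, and \eqref{eqD} holds with
\[
E=\sum_k\Big(\cL_n^{w_{k,n}-w_{k,N}}\Gamma_N^{(n)}+\cL_n^{w_{k,N}}\Gamma_N^{(n)}-\big(\cL_N^{w_{k,N}}\Gamma_N\big)^{(n)}\Big).
\]
By \eqref{wbound}, \eqref{r0} and \eqref{r2}, $\|E(s)^{(q)}\|_1\leq10\Sigma q/n$ for $q\leq n$. Let now $Y=\sup_{s,q}u_s(q)/q$, where again only $q\leq n$ matters. Taking $m=q$ in \eqref{R} and using $2q+k\leq2kq$, we find $\|\mathcal R_q(s)\|_1\leq8\Sigma qY$. Thus \eqref{hier} gives $Y\leq8\Sigma Y+10\Sigma/n$, and $Y\leq1/n$ by \eqref{eps}. In particular
\[
\|\Gamma_n(1)^{(p)}-\Gamma_N(1)^{(p)}\|_1\leq\frac pn .
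\]
Letting $N\to\infty$ and using \eqref{spohn}, we obtain \eqref{s2}.
\fin

\subsection{Proof of the main theorems}

\noindent{\bf Proof of Theorem \ref{main}.}
Write $\varrho_n=D+\int|z^{\otimes n}\ra\la z^{\otimes n}|\,d\mu_0(z)$. Apply \eqref{s1} to $D$ and integrate \eqref{s2} with respect to $\mu_0$. For $|t|\leq\tau$ this gives
\begin{equation}\label{step}
\delta_n(p,t)\leq\frac pn+17\sup_{j\in\nz}e^{-j}\delta_n(3p+j,0).
\end{equation}
The inequality extends to $p>n$, since its right side is nondecreasing in $p$. As $\varrho_n$ and $\mu_0$ are arbitrary, it can be used from any initial time.

For general $t$, let $\ell=1+\lfloor|t|/\tau\rfloor$ and $t_l=lt/\ell$. We claim that for $0\leq l\leq\ell$ and all $p$,
\[
\delta_n(p,t_l)\leq(52^l-1)\frac pn+17^l\sup_{j\in\nz}e^{-j}\delta_n\big(3^l(p+j),0\big).
\]
This is clear for $l=0$. If it holds for $l$, then \eqref{step} and $e^{-j}(3p+j)\leq3p$ give
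\[
\delta_n(p,t_{l+1})\leq\big(1+51(52^l-1)\big)\frac pn+17^{l+1}\sup_{i,j\in\nz}e^{-i-j}\delta_n\big(3^l(3p+j+i),0\big),
\]
which implies the claim for $l+1$. The case $l=\ell$ yields (i). The same iteration of \eqref{s1}, without the term $p/n$, yields (ii).
\fin

\noindent{\bf Proof of Theorem \ref{rates}.}
If $\gamma q>n$, then $\delta_n(q,0)\leq2\leq2\gamma q/n$. Hence, for every $q\in\nz^*$,
\begin{equation}\label{allq}
\delta_n(q,0)\leq\min\Big(2,\frac{\omega(q)}{\alpha(n)}\Big)+2\gamma\frac qn .
\end{equation}
Since $e^{-j}(p+j)\leq p$, Theorem \ref{main} gives
\[
\delta_n(p,t)\leq3\gamma\Lambda_t^2\,\frac pn+\Lambda_t\sup_{j\in\nz}e^{-j}\min\Big(2,\frac{\omega(\Lambda_t(p+j))}{\alpha(n)}\Big).
\]
The first term satisfies each of the three claimed bounds, because $\alpha(n)/n$ is bounded. It remains to estimate the supremum.

In (i), let $\lambda=\min(1,\log C)/\Lambda_T$. We have $\omega(q)\leq C_\lambda e^{\lambda q}$, so for $|t|\leq T$ the supremum is at most $C_\lambda C^p/\alpha(n)$. In (ii), use $e^{-j}(p+j)^a\leq p^a\sup_ie^{-i}(1+i)^a$. In (iii), use $\min(2,x)\leq2x^{\theta(t)}$ and $C^{\theta(t)\Lambda_t}\leq e$, which bound the supremum by $2e^p(C_0/\alpha(n))^{\theta(t)}$.
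\fin

\begin{remark}\label{rem.short}\rm
Let $\omega(p)=C_0C^p$ with $C>1$. If \eqref{tau} holds with a smaller $\kappa$, depending on $C$, then $\delta_n(p,t)\leq C'(2C)^p/\alpha(n)$ for $|t|\leq\tau$. Indeed, decrease $\eps$ so that $2\sum_{k\geq2}k\eps^{k-1}(2C)^k\leq\frac12\log2$, and repeat Step 2 above with $y_s(q)=(2^sC)^q$. The bound \eqref{r0} gives directly $\|\partial_sD(s)^{(q)}\|_1\leq\frac12Y\partial_sy_s(q)$, so again $Y\leq2Y_0$. The claim follows from \eqref{s2} and \eqref{allq}.
\end{remark}

\section{Examples and counterexamples}\label{sec.ex}

\subsection{Entangled and fragmented states}

If $\delta_n(p,0)\leq Ap/n$ for all $p\leq n$, then Theorem \ref{main} gives
\begin{equation}\label{linear}
\delta_n(p,t)\leq(1+A)\,\Lambda_t^2\,\frac pn\qquad\text{for all }p\text{ and }t .
\end{equation}
The W and GHZ states of \cite[Section 5]{AFP} satisfy this assumption with $A=2$.

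Let $\varphi_1,\dots,\varphi_M$ be orthonormal and consider the bosonic pure state with exactly $n_i$ particles in $\varphi_i$, where $\sum_in_i=n$. Let $\mu_0$ be the law of $\sum_i\sqrt{n_i/n}\,e^{i\theta_i}\varphi_i$, with independent uniform phases. Both $\varrho_n^{(p)}$ and $\varrho_\infty^{(p)}(0)$ are diagonal in the occupation number basis, with hypergeometric and multinomial weights respectively. The $\ell^1$ distance between these laws is at most $2Mp/n$ \cite[Theorem 4]{DF}, so \eqref{linear} holds with $A=2M$. This includes the twin states of \cite{AFP}. Thus the rate $1/n$ announced there for W, GHZ and twin states is correct, and it extends to all the singular potentials above, with orbitals merely in $L^2$.

More generally, let $\varrho_n$ be any bosonic state built on an $M$-dimensional subspace of $\Z$. The finite quantum de Finetti theorem \cite{CKMR} provides a measure $\mu_0$, depending on $\varrho_n$, with $\delta_n(p,0)\leq4Mp/n$. Hence \eqref{linear} holds with $A=4M$, although the dynamics need not preserve the subspace.

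\subsection{Mixtures of moving solitons}

We use the following special case of \eqref{main-ineq}. If $\varrho_n=\int|z^{\otimes n}\ra\la z^{\otimes n}|\,d\nu(z)$ for a probability measure $\nu$ on the unit sphere, then
\begin{equation}\label{mix}
\Big\|\varrho_n^{(1)}(t)-\int|\Phi_t(z)\ra\la\Phi_t(z)|\,d\nu(z)\Big\|_1\leq\frac{\Lambda_t}n .
\end{equation}
We shall let $\nu$ differ from $\mu_0$ by a fast oscillation, which reduced density matrices of low order barely detect, and which the flow makes easier to see.

\medskip\noindent{\bf Proof of Theorem \ref{sharp}(i) and (ii).}
We treat $d=1$. For $d>1$, multiply all one-particle functions by a fixed normalized function of the other coordinates. This factor evolves freely and changes none of the estimates.

The function $\psi(x)=\cosh^{-2}x$ satisfies $(4-\partial_x^2)\psi=6\psi^2$, $\int\psi=2$ and $\int\psi^2=4/3$. Let $Q=\frac{\sqrt3}2\psi$, so that $\|Q\|_{L^2}=1$ and $Q^2=\frac18(4-\partial_x^2)\psi$. The Green function of $4-\partial_x^2$ is $\frac14e^{-2|x|}$. Hence $V*Q^2=-6\psi$ and $-Q''+(V*Q^2)Q=-4Q$. This explicit soliton is known in nonlinear optics \cite{MSA}. By Galilean invariance, $z_\theta=e^{i\theta x}Q$ evolves into
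\[
\Phi_t(z_\theta)(x)=e^{i\theta x+i(4-\theta^2)t}\,Q(x-2t\theta).
\]
Let $G(\theta)=(2\pi)^{-1/2}e^{-\theta^2/2}$, and let $\mu_0$ be the law of $z_\theta$ under $G(\theta)d\theta$. (Averaging $\mu_0$ over a global phase, as in \cite{AFP}, has no effect.) For $0\leq\lambda\leq1$ and $m\geq0$, define the bosonic state
\[
\varrho_n=\int_\rz(1+\lambda\sin m\theta)\,|z_\theta^{\otimes n}\ra\la z_\theta^{\otimes n}|\,G(\theta)\,d\theta .
\]

The operator $P(\theta)=|z_\theta\ra\la z_{\bar\theta}|$ is holomorphic in trace norm for $|{\rm Im}\,\theta|<2$. For $|{\rm Im}\,\theta|\leq1$,
\[
\|P(\theta)\|_1=\int\cosh(2x\,{\rm Im}\,\theta)\,Q^2\,dx\leq\frac34\int(2\psi-\psi^2)\,dx=2 .
\]
We have $\varrho_n^{(p)}-\varrho_\infty^{(p)}(0)=\lambda\int\sin(m\theta)P(\theta)^{\otimes p}G(\theta)\,d\theta$. Moving the contour to ${\rm Im}\,\theta=\pm1$ in the term containing $e^{\pm im\theta}$, and comparing with the trivial bound, we obtain
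\begin{equation}\label{up}
\delta_n(p,0)\leq\lambda\min\big(1,\sqrt e\,2^pe^{-m}\big).
\end{equation}

Next, $\int\cos(\xi x)\psi\,dx=\pi\xi/\sinh(\pi\xi/2)$, so
\[
F(\xi):=\int\cos(\xi x)\,Q^2\,dx=\Big(1+\frac{\xi^2}4\Big)\frac{\pi\xi/2}{\sinh(\pi\xi/2)}\geq e^{-\pi|\xi|/2}.
\]
Let $t\neq0$ and $\xi=m/(2t)$. The expectation of the multiplication by $\sin(\xi x)$ in the state $\Phi_t(z_\theta)$ is $F(\xi)\sin m\theta$. Testing against this observable, and using \eqref{mix} and $\int\sin^2(m\theta)G\,d\theta=\frac12(1-e^{-2m^2})$, we get
\begin{equation}\label{low}
\delta_n(1,t)\geq\frac\lambda2\big(1-e^{-2m^2}\big)e^{-\pi m/(4|t|)}-\frac{\Lambda_t}n .
\end{equation}

We now choose $\lambda$ and $m$ for large $n$; for the remaining values of $n$ take $\lambda=0$. For (i), take $\lambda=1$ and $m=\log\alpha(n)$. The claim follows from \eqref{up} and \eqref{low}, because $\alpha(n)^{\pi/(4|t|)}/n\to0$ when $|t|>\pi/4$.

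In (ii), there is $c>1$ such that $\omega(q)\geq c^q$ for infinitely many $q$. Let $q_n$ be the largest of these integers with $c^{q_n}\leq\alpha(n)$, so that $q_n\to\infty$. Take
\[
\lambda=\min\Big(1,\frac{\omega(1)}{\sqrt e}\Big)\frac{c^{q_n}}{\alpha(n)},\qquad m=q_n\log(2c).
\]
By \eqref{up}, $\alpha(n)\delta_n(p,0)$ is at most $\omega(1)$ for $p<q_n$, and at most $\omega(q_n)$ for $p\geq q_n$. Thus \eqref{init} holds. By \eqref{low}, for some $c'>0$ and all large $n$,
\[
\alpha(n)\delta_n(1,t)\geq c'\big(c\,(2c)^{-\pi/(4|t|)}\big)^{q_n}-\Lambda_t\frac{\alpha(n)}n .
\]
This tends to infinity as soon as $4|t|\log c>\pi\log(2c)$.
\fin

\subsection{A two-mode system}

Let $\Z=\mathbb C^2$, with basis $e_0,e_1$ and Pauli matrices $\sigma_1,\sigma_2,\sigma_3$. Take
\begin{equation}\label{twomode}
h=0,\qquad V=\tfrac12(\sigma_1\otimes\sigma_2+\sigma_2\otimes\sigma_1)
=i|e_1^{\otimes2}\ra\la e_0^{\otimes2}|-i|e_0^{\otimes2}\ra\la e_1^{\otimes2}| .
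\end{equation}
This is the two-axis countertwisting model of \cite{KU}. For $z_\theta=\cos\frac\theta2\,e_0+\sin\frac\theta2\,e_1$ we have $V^{z_\theta}=\frac12\sin\theta\,\sigma_2$. Hence $\Phi_t(z_\theta)=z_{\theta_t}$ with $\dot\theta_t=\sin\theta_t$. With $b=\tanh(t/2)$, the solution is
\begin{equation}\label{moeb}
e^{i\theta_t}=\frac{e^{i\theta}-b}{1-be^{i\theta}}=-b+(1-b^2)\sum_{m\geq1}b^{m-1}e^{im\theta}.
\end{equation}

\medskip\noindent{\bf Proof of Theorem \ref{sharp}(iii).}
Let $\mu_0$ be the law of $z_\theta$ with $\theta$ uniform on $[0,2\pi]$. Let $m$ be the smallest positive integer with $C^m\geq\alpha(n)$, and set
\[
\varrho_n=\frac1{2\pi}\int_0^{2\pi}(1+\cos m\theta)\,|z_\theta^{\otimes n}\ra\la z_\theta^{\otimes n}|\,d\theta .
\]
The operator $|z_\theta^{\otimes p}\ra\la z_\theta^{\otimes p}|$ is a trigonometric polynomial of degree $p$ in $\theta$. Thus $\delta_n(p,0)=0$ for $p<m$, while $\delta_n(p,0)\leq1\leq C^p/\alpha(n)$ for $p\geq m$. The expectation of $\sigma_3$ in $z_{\theta_t}$ is $\cos\theta_t$. By \eqref{mix}, \eqref{moeb} and $b=C^{-\vartheta(t)}$, for large $n$,
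\[
\delta_n(1,t)\geq\frac{1-b^2}2\,b^{m-1}-\frac{\Lambda_t}n\geq\frac{1-b^2}2\,\alpha(n)^{-\vartheta(t)}-\frac{\Lambda_t}n .
\]
The last term is negligible when $\vartheta(t)<1$.
\fin

The same system shows that the first term in \eqref{main-ineq} has the right dependence on $p$, $n$ and $t$.

\begin{prop}\label{prop.pn}
For the system \eqref{twomode}, with $\varrho_n=|e_0^{\otimes n}\ra\la e_0^{\otimes n}|$ and $\mu_0$ the point mass at $e_0$,
\[
\liminf_{n\to\infty}\min_{1\leq p\leq n}\frac np\,\delta_n(p,t)\geq2-\frac2{\cosh t},\qquad
\liminf_{n\to\infty}n\,\delta_n(1,t)\geq2\sinh^2t .
\]
\end{prop}
\proof
Let $\psi_j$ be the normalized symmetric vector with $j$ particles in $e_1$, and identify it with the $j$-th basis vector of $\ell^2(\nz)$. Extend $\mathbf H_n$ by zero for $j>n$. Its only nonzero matrix elements are
\[
\la\psi_{j+2},\mathbf H_n\psi_j\ra=\frac i{2n}\sqrt{(j+1)(j+2)(n-j)(n-j-1)},\qquad 0\leq j\leq n-2,
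\]
and the adjoint ones. On finite sequences, $\mathbf H_n$ converges to $H_\infty=\frac i2(a^{*2}-a^2)$, where $a$ is the usual annihilation operator. Finite sequences form a core of $H_\infty$, so the unitary groups converge strongly. Therefore $\pi_n(j)=|\la\psi_j,e^{-it\mathbf H_n}\psi_0\ra|^2$ converges to the number distribution $\pi(j)$ of the squeezed vacuum $e^{\frac t2(a^{*2}-a^2)}\psi_0$. The latter satisfies $\pi(0)=1/\cosh t$ and $\sum_jj\pi(j)=\sinh^2t$.

The vector $e_0$ is stationary for the Hartree flow. Hence $\frac12\delta_n(p,t)$ is at least the probability that one or more of the first $p$ particles is found in $e_1$. This probability is at least $\frac pn(1-\pi_n(0))$, and for $p=1$ it equals $\frac1n\sum_jj\pi_n(j)$. Both claims follow, the second by Fatou's lemma.
\fin

\subsection{Supercritical potentials}

Finally, when $d\geq3$, Theorem \ref{main} becomes false if $\|\cdot\|_*$ is replaced by a Lebesgue norm below the critical exponent, whatever the constants.

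\begin{prop}\label{prop.super}
Let $d\geq3$, $h=-\Delta$, $1\leq q<d/2$, $n\geq2$ and $\eta>0$. There are a bounded, real and even potential $V$ with $\|V\|_{L^q}\leq\eta$, a time $0<t\leq\eta$ and a unit vector $z$ such that $\delta_n(1,t)\geq\frac12$, where $\varrho_n=|z^{\otimes n}\ra\la z^{\otimes n}|$ and $\mu_0$ is the point mass at $z$.
\end{prop}
\proof
Let $W$ be the indicator function of the unit ball. Let $e_0,e_1$ be unit vectors supported in balls of radius $1/2$ whose centres are at distance $3$. On the tensor square of their span, $W(x_1-x_2)$ acts as $\frac12(1+\sigma_3\otimes\sigma_3)$.

Consider first $h=0$, $V=W$ and $z=(e_0+e_1)/\sqrt2$. The Hartree flow only changes the phase of $z$, so the expectation of $\sigma_1$ stays equal to $1$. Under the $n$-body dynamics it equals $\cos^{n-1}(T/n)$ at time $T$. Thus $\delta_n(1,T)\geq1$ for $T=n\pi/2$.

Now take $h=-\lambda\Delta$. Since $W$ is bounded and $e^{is\lambda\Delta}\to1$ strongly as $\lambda\to0$, Duhamel's formula and Gronwall's lemma show that both dynamics converge to those with $h=0$. So $\delta_n(1,T)\geq\frac12$ for some $\lambda>0$. After a dilation by a factor $\ell$, this is the system with $h=-\Delta$ and $V(x)=\lambda^{-1}\ell^2W(\ell x)$ at time $t=\lambda T/\ell^2$. Both $t$ and $\|V\|_{L^q}=\lambda^{-1}\ell^{2-d/q}\|W\|_{L^q}$ tend to zero as $\ell\to\infty$.
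\fin

\end{document}
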